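\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\newtheorem{conjecture}[subsection]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
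\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wt}{\widetilde}

\title{On holomorphic isomonodromic deformations of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Hu--Sun--Yang--Zuo that a holomorphic isomonodromic deformation of a stable nilpotent Higgs bundle remains nilpotent, in every rank and every dimension. More generally, a degree $2$ cohomology class built from the eigenvalues of the Higgs field is constant along any holomorphic isomonodromic deformation. We also consider the question of Kerz whether these deformations commute with the $\C^*$-action. We answer it affirmatively in rank $2$, and in any rank for strongly irreducible local systems with real or complex hyperbolic monodromy. The second result comes from a factorization theorem of Corlette--Simpson type for families over a disc.
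\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the behaviour of a Higgs bundle when its monodromy is held fixed and the underlying variety moves. Let $f\colon X\to S$ be a smooth projective morphism of complex manifolds with connected fibers, where $S$ is contractible, and fix $0\in S$. An irreducible complex local system $\V$ of rank $r$ on $X_0$ extends uniquely to $X$. Non-abelian Hodge theory \cite{Cor88,Sim92} attaches to each $\V|_{X_s}$ a stable Higgs bundle
$$\sigma(s)=(E_s,\theta_s),$$
and $\sigma$ is called the \textit{isomonodromic deformation} of $(E_0,\theta_0)$. In general it depends on $s$ only real analytically.

\begin{definition}\label{Def: holomorphic}
Let $\Delta\to S$ be a holomorphic map from a disc. We say that $\sigma$ is \textit{holomorphic along} $\Delta$ if, locally on $\Delta$, there is a holomorphic vector bundle $\mc E$ on $X_\Delta$ with a holomorphic relative Higgs field $\vartheta\colon\mc E\to\mc E\otimes\Omega^1_{X_\Delta/\Delta}$ whose restriction to each fiber $X_s$ is isomorphic to $\sigma(s)$. If $U\subset S$ is a connected analytic subvariety, we say that $\sigma$ is \textit{holomorphic on} $U$ if it is holomorphic along every disc mapping to $U$.
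\end{definition}

\begin{remark}\label{Remark: discs}
The condition holds whenever $\sigma|_U$ is a holomorphic map to the relative Dolbeault moduli space, since the stable locus carries universal families \'etale locally \cite[Theorem 4.7]{Sim94}. Note also that any two points of $U$ are joined by a chain of holomorphic discs in $U$, as one sees by resolving the irreducible components. So a quantity is constant on $U$ once it is constant along every disc.
\end{remark}

Examples come from variations of Hodge structure on $X$, from pullbacks along a family of maps to a fixed variety, and from tensor products of these. Motivated by a question of Esnault and Kerz, Hu, Sun, Yang and Zuo showed that if $\sigma$ is holomorphic on $U$ and one $\sigma(s)$ is a system of Hodge bundles, then all of them are \cite[Theorem 1.7]{HSYZ26}. They conjectured the same for the whole nilpotent cone.

\begin{conjecture}[{\cite[Conjecture 1.9]{HSYZ26}}]\label{Conj: nilpotency}
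Suppose that $0\in U$, that $\sigma$ is holomorphic on $U$, and that $\theta_0$ is nilpotent. Then $\theta_s$ is nilpotent for all $s\in U$.
\end{conjecture}

Using higher order obstruction classes, they proved this when $\theta_0$ is generically regular nilpotent, that is, when $\theta_0^{r-1}\neq0$ \cite[Theorem 1.10]{HSYZ26}. In section \ref{section: spectral class} we prove it in general. If $\alpha_1,\dots,\alpha_r$ are the eigenvalues of a Higgs field $\theta$, viewed as a multivalued $1$-form, put
$$\beta(\theta):=i\sum_{j=1}^r\alpha_j\wedge\bar\alpha_j.$$
We will see that $\beta(\theta_s)$ is a continuous form which is closed as a current. We call $[\beta(\theta_s)]\in H^2(X_s,\R)=H^2(X_0,\R)$ the \textit{spectral class}.

\begin{theorem}\label{Main theorem}
If $\sigma$ is holomorphic on $U$, then the spectral class $[\beta(\theta_s)]$ does not depend on $s\in U$. It vanishes if and only if $\theta_s$ is nilpotent. In particular, Conjecture \ref{Conj: nilpotency} is true.
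\end{theorem}

The proof uses no Taylor expansions. We show instead, in section \ref{section: extension}, that $\sigma$ is holomorphic along $\Delta$ exactly when $\V$ has a pluriharmonic metric on the non-compact manifold $X_\Delta$. The first order version of this statement is known. For curves it goes back to Toledo's work on the plurisubharmonicity of energy \cite{Tol12}, see also \cite{Tos24,CTW}, and in general it is \cite[Proposition 1.3]{HSYZ26}. The advantage of working on $X_\Delta$ is that the eigenvalues become closed forms there.

The remainder of the note is about the following question.

\begin{question}[{Kerz, \cite[Question 1.4]{HSYZ26}}]\label{Question: Kerz}
Suppose that $\sigma$ is holomorphic on $U$, and let $\lambda\in\C^*$. Is $s\mapsto(E_s,\lambda\theta_s)$ an isomonodromic deformation on $U$?
\end{question}

The answer is known to be yes when $|\lambda|=1$ and when $r=1$ \cite[section 1.2]{HSYZ26}. For $|\lambda|\neq1$ one has to produce a new pluriharmonic metric on $X_\Delta$, and the usual existence theorems do not apply to this manifold. Let $G$ be the real Zariski closure of the projective monodromy group of $\V$ in $\PGL_r(\C)$, and let $\mf g\subset\mf{sl}_r(\C)$ be its Lie algebra.

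\begin{theorem}\label{Theorem: Kerz}
Question \ref{Question: Kerz} has an affirmative answer for every $\lambda\in\C^*$ in each of the following cases:
\begin{enumerate}
\item $r=2$;
\item $\mf g$ acts irreducibly on $\C^r$ and is isomorphic to $\mf{so}(m,1)$ with $m\geq2$ or to $\mf{su}(m,1)$ with $m\geq1$.
\end{enumerate}
\end{theorem}

We do not settle Question \ref{Question: Kerz} for arbitrary monodromy groups. Theorem \ref{Theorem: Kerz} is deduced from a factorization theorem proved in section \ref{section: factorization}, which takes the following form in rank $2$.

\begin{theorem}\label{Theorem: rank two structure}
Suppose that $S=\Delta$, that $r=2$, and that $\sigma$ is holomorphic. Then at least one of the following holds:
\begin{enumerate}
\item $G$ is compact or normalizes a maximal torus of $\PGL_2(\C)$;
\item a rank one twist of $\V$ underlies a polarized complex variation of Hodge structure on $X$;
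\item the projectivization of $\V$ is pulled back along a holomorphic map from $X$ to a compact orbicurve.
\end{enumerate}
\end{theorem}

For compact K\"ahler and for quasi-projective manifolds, results of this kind are due to Carlson--Toledo \cite{CT89}, Simpson \cite{Sim91} and Corlette--Simpson \cite{CS08}. We use their idea of passing to the leaf space of the kernel of the Higgs field. Over a disc the foliation need not be algebraic, so we construct the leaf space by a local argument, given in the Appendix.

\section{Pluriharmonic metrics on the total space}\label{section: extension}

By Remark \ref{Remark: discs}, we may and do assume from now on that $S=\Delta$, with coordinate $s$. This section proves the following criterion.

\begin{theorem}\label{Theorem: extension}
The deformation $\sigma$ is holomorphic if and only if $\V$ admits a pluriharmonic metric on $X$.
\end{theorem}

We recall the formalism of \cite[section 1]{Sim92}. Let $(V,D)$ be a flat bundle on a complex manifold, and let $h$ be any Hermitian metric on $V$. There is a unique decomposition
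$$D=\nabla+\theta+\theta^*,$$
where $\nabla=\partial+\dbar$ is unitary and $\theta$ is an $\End V$-valued $(1,0)$-form. Here $(A\otimes\alpha)^*:=A^*\otimes\bar\alpha$. Put
$$D'':=\dbar+\theta,\qquad D':=\partial+\theta^*,\qquad \Omega:=(D'')^2.$$
The metric is \textit{pluriharmonic} if $\Omega=0$. In that case $E:=(V,\dbar)$ and $\theta$ form a Higgs bundle. All of these constructions commute with holomorphic pullback.

Separating $D^2=0$ into Hermitian and skew-Hermitian parts, and then into types, gives
$$\partial\theta=0,\qquad \dbar\theta+\partial\theta^*=0,\qquad \partial^2=-\theta\wedge\theta,\qquad\dbar^2=-\theta^*\wedge\theta^*.$$
Hence $\Omega=\theta\wedge\theta+\dbar\theta-\theta^*\wedge\theta^*=-(D')^2$. For every metric $h$ we therefore have
\begin{equation}\label{Eq: Bianchi}
D'\Omega=D''\Omega=0,
\end{equation}
\begin{equation}\label{Eq: reality}
(\Omega^{2,0})^*=\Omega^{0,2},\qquad(\Omega^{1,1})^*=-\Omega^{1,1}.
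\end{equation}
If $h$ is pluriharmonic, then also $\nabla\theta=\partial\theta+\dbar\theta=0$.

On a compact K\"ahler manifold we need two facts \cite{Cor88}, \cite[sections 1 and 2]{Sim92}. First, an irreducible flat bundle has a harmonic metric, which is unique up to a constant and is pluriharmonic. Second, the formal adjoint of $D''$ on $1$-forms is $-i\Lambda_\omega D'$. In particular, for a smooth section $b$ of $\End V$,
\begin{equation}\label{Eq: Kahler}
D'D''b=0\quad\Longrightarrow\quad D''b=0.
\end{equation}

Now let $(V,D)$ be the flat bundle on $X$ attached to $\V$.

\begin{lemma}\label{Lemma: smooth}
There is a smooth metric $h$ on $V$ whose restriction to every fiber is pluriharmonic.
\end{lemma}
\begin{proof}
This is standard. Choose K\"ahler metrics on the fibers which vary smoothly. On $\det V$ the harmonic metric equation is a Poisson equation, so fiberwise harmonic metrics on $\det V$ can be chosen to vary smoothly. Let $h_s$ be the harmonic metric on $V|_{X_s}$ with this determinant. The linearization of the harmonic metric equation at $h_s$, with the determinant fixed, is a self-adjoint elliptic operator on traceless Hermitian endomorphisms. Its kernel consists of flat sections, and so vanishes by irreducibility. By the implicit function theorem and uniqueness, $h_s$ is smooth in $s$.
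\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: extension}]
A pluriharmonic metric on $X$ gives a Higgs bundle on $X$ which restricts to $\sigma(s)$ on $X_s$. This proves one direction.

Conversely, suppose that $\sigma$ is holomorphic, and take $h$ as in Lemma \ref{Lemma: smooth}. Since $\Omega$ restricts to zero on each fiber, we can write
$$\Omega=d\bar s\wedge\gamma+ds\wedge\gamma'$$
with $\End V$-valued $1$-forms $\gamma,\gamma'$. The restriction $\gamma_s:=\gamma|_{X_s}$ does not depend on this choice, as it is obtained by contracting $\Omega$ with a lift of $\partial/\partial\bar s$ and restricting to $X_s$. Applying the same contraction to $D'\Omega=0$ gives
\begin{equation}\label{Eq: closed}
D'_s\gamma_s=0,
\end{equation}
where $D'_s$ and $D''_s$ denote the operators on $X_s$.

We claim that $\gamma_s=0$. This is local on $\Delta$, so let $(\mc E,\vartheta)$ be as in Definition \ref{Def: holomorphic}. The spaces of Higgs bundle homomorphisms from $(E_s,\theta_s)$ to $(\mc E,\vartheta)|_{X_s}$ are the kernels of a smooth family of elliptic Laplacians, and they are one-dimensional by stability. So they form a smooth line bundle. A nowhere vanishing local section identifies $V$ with $\mc E$ as a smooth bundle, compatibly with the Higgs structures on all fibers. Under this identification $\theta$ lifts $\vartheta$, and
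$$\dbar=\dbar_{\mc E}+b\,d\bar s$$
for a smooth section $b$ of $\End V$.

Put $D''_{\mc E}:=\dbar_{\mc E}+\theta$. Locally $\theta$ differs from a holomorphic lift of $\vartheta$ by a multiple of $ds$, and $\vartheta\wedge\vartheta=0$. Hence $(D''_{\mc E})^2=\dbar_{\mc E}\theta+\theta\wedge\theta$ is divisible by $ds$. Since
$$\Omega=(D''_{\mc E}+b\,d\bar s)^2=(D''_{\mc E})^2+(D''_{\mc E}b)\wedge d\bar s,$$
we get $\gamma_s=-D''_s(b|_{X_s})$. The claim now follows from (\ref{Eq: closed}) and (\ref{Eq: Kahler}).

Thus $\Omega$ is divisible by $ds$, and so is each of its components $\Omega^{p,q}$. By (\ref{Eq: reality}), each component is also divisible by $d\bar s$. Therefore $\Omega=c\,ds\wedge d\bar s$ for a section $c$ of $\End V$, which is Hermitian by (\ref{Eq: reality}). By (\ref{Eq: Bianchi}) we have $D\Omega=0$, so $c$ is flat along each fiber. As $\V|_{X_s}$ is irreducible, $c$ is a real scalar function of $s$.

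Finally, replacing $h$ by $e^{\phi}h$, where $\phi$ is a real function on $\Delta$, adds $\frac12(\dbar\phi-\partial\phi)$ to $D''$ and so adds $\partial\dbar\phi$ to $\Omega$. A solution of $\partial^2\phi/\partial s\partial\bar s=-c$ on $\Delta$ gives a pluriharmonic metric.
\end{proof}

\begin{remark}
If $h$ is pluriharmonic and $|\lambda|=1$, then $\nabla+\lambda\theta+\bar\lambda\theta^*$ is flat on $X$. This recovers the known case $|\lambda|=1$ of Question \ref{Question: Kerz}.
\end{remark}

\section{Constancy of the spectral class}\label{section: spectral class}

Here we prove Theorem \ref{Main theorem}. Let $(E,\theta)$ be a Higgs bundle of rank $r$ on a connected complex manifold $M$. At a point $x$, the endomorphisms $\theta(v)$, $v\in T_xM$, commute, so they have joint eigenvalues $\alpha_1,\dots,\alpha_r\in T_x^*M$. The semipositive form $\beta(\theta)=i\sum\alpha_j\wedge\bar\alpha_j$ is continuous, because $\sum|\alpha_j(v)|^2$ is a continuous function of the matrix $\theta(v)$. It is compatible with restriction to complex submanifolds, and it vanishes identically if and only if $\theta$ is nilpotent.

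On a non-compact manifold the eigenvalues of a Higgs field need not be closed. It is well known that they are closed, where they are single-valued and distinct, if there is a pluriharmonic metric. We need the following global form of this fact.

\begin{lemma}\label{Lemma: closed}
If $(E,\theta)$ comes from a flat bundle with a pluriharmonic metric, then $d\beta(\theta)=0$ in the sense of currents.
\end{lemma}
\begin{proof}
Let $k$ be the largest number of distinct eigenvalues of any $\theta(v)$. Let $B\subset M$ be the set of points at which every $\theta(v)$ has fewer than $k$ distinct eigenvalues. This is a proper closed analytic subset.

Near a point outside $B$, choose a holomorphic vector field $v$ such that $\theta(v)$ has $k$ distinct eigenvalues. Its spectral projectors $P$ are holomorphic and commute with $\theta$. By the maximality of $k$, the Higgs field has a single joint eigenvalue $\alpha$ on the image of $P$, so $\rk(P)\,\alpha=\tr(P\theta)$. Since $\nabla\theta=0$,
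$$\rk(P)\,d\alpha=\tr(\nabla P\wedge\theta).$$
Differentiating $P^2=P$ shows that $\nabla P$ is off-diagonal for the decomposition $E=\operatorname{im}P\oplus\ker P$, whereas $\theta$ is block diagonal. So the trace vanishes. Thus $\beta(\theta)$ is smooth and closed on $M\setminus B$.

In a compact part of $M$, the $\varepsilon$-neighborhood of $B$ has volume $O(\varepsilon^2)$. Choose cutoff functions $0\le\chi_\varepsilon\le1$ which vanish near $B$, equal $1$ outside this neighborhood, and satisfy $|d\chi_\varepsilon|=O(\varepsilon^{-1})$. For a test form $\eta$ we have
$$0=\int\beta(\theta)\wedge d(\chi_\varepsilon\eta)=\int\chi_\varepsilon\,\beta(\theta)\wedge d\eta+O(\varepsilon),$$
because $\beta(\theta)$ is locally bounded. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main theorem}]
Let $n=\dim X_0$. Lemma \ref{Lemma: closed}, applied to $X_s$, shows that the spectral class is defined. If it vanishes and $\omega$ is a K\"ahler form on $X_s$, then $\int_{X_s}\beta(\theta_s)\wedge\omega^{n-1}=0$. By semipositivity $\beta(\theta_s)=0$, so $\theta_s$ is nilpotent. The converse is clear.

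For constancy it is enough to treat a disc. By Theorem \ref{Theorem: extension}, there is a Higgs bundle $(E,\theta)$ on $X$ which comes from a pluriharmonic metric and restricts to $\sigma(s)$ on each fiber. Choose a smooth trivialization $X\cong X_0\times\Delta$, with projection $q\colon X\to X_0$, and let $\eta$ be a closed $(2n-2)$-form on $X_0$. By Lemma \ref{Lemma: closed}, applied to $X$, the continuous form $\beta(\theta)\wedge q^*\eta$ is a closed current. Its pushforward along the proper submersion $f$ is the continuous function
$$s\longmapsto\int_{X_s}\beta(\theta_s)\wedge q^*\eta.$$
Pushforward commutes with $d$, so this function is constant. Since $\eta$ was arbitrary, Poincar\'e duality shows that $[\beta(\theta_s)]$ is constant.
\end{proof}

\section{Factorization through an orbicurve}\label{section: factorization}

In this section we describe the case where the Higgs field on the total space has rank at most one. Assume that $\sigma$ is holomorphic, and let $h$ and $(E,\theta)$ be given by Theorem \ref{Theorem: extension}.

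We first remove the trace. The holomorphic form $\tau=\frac1r\tr\theta$ is closed, since $\nabla\theta=0$. Replacing $D$ by $D-\tau-\bar\tau$ twists $\V$ by a rank one local system, leaves $h$, $E$ and $G$ unchanged, and replaces $\theta$ by $\theta-\tau\id$. So we assume that $\tr\theta=0$. Then $\det h$ is flat.

Let $\pi=\pi_1(X)=\pi_1(X_s)$, let $\rho\colon\pi\to\GL_r(\C)$ be the monodromy representation, and let $\bar\rho\colon\pi\to G$ be its projectivization. Note that $|\det\rho|=1$. In a suitable flat frame on the universal cover $\wt X$, the metric $h$ is a $\bar\rho$-equivariant map
$$u\colon\wt X\to\PGL_r(\C)/\operatorname{PU}(r)$$
to the space of positive Hermitian matrices of determinant $1$. Its differential is identified with $\theta+\theta^*$ up to a constant factor. The map $u$ is harmonic on every local K\"ahler submanifold, and in particular it is real analytic.

For the rest of this section we assume:
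\begin{equation}\label{Eq: hypothesis}
\mf g\text{ is simple and non-compact, and acts irreducibly on }\C^r.
\end{equation}
The symmetric space $N$ of $G$ embeds in $\PGL_r(\C)/\operatorname{PU}(r)$ as a totally geodesic $G$-orbit. On each fiber there is an equivariant harmonic map to $N$ \cite{Cor88}. By uniqueness of the harmonic metric, $u$ takes values in $N$.

\begin{theorem}\label{Theorem: factorization}
Assume (\ref{Eq: hypothesis}), and suppose that $\theta\colon T_X\to\End E$ has rank at most $1$ everywhere. Then one of the following holds.
\begin{enumerate}
\item $N$ is a hyperbolic plane, and $u$ is holomorphic for one of its two invariant complex structures.
\item There are a cocompact Fuchsian group $\Gamma$ acting on the unit disc $\D$, homomorphisms $\nu\colon\pi\to\Gamma$ and $\bar\rho'\colon\Gamma\to G$, a $\nu$-equivariant holomorphic map $p\colon\wt X\to\D$, and a $\bar\rho'$-equivariant harmonic map $u'\colon\D\to N$, such that $\bar\rho=\bar\rho'\circ\nu$ and $u=u'\circ p$.
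\end{enumerate}
\end{theorem}

We begin with two consequences of Zariski density.

\begin{lemma}\label{Lemma: nondegenerate}
The real rank of $du$ is at least $2$ on a dense open subset of $\wt X$. The identity is the only element of $G$ which fixes $u(\wt X)$ pointwise.
\end{lemma}
\begin{proof}
A harmonic map of rank at most $1$ on a connected domain has image in a geodesic \cite[Theorem 3]{Sam78}. If $du$ had rank at most $1$ on an open set, then by analyticity all of $u(\wt X)$ would lie in a geodesic. The group $\bar\rho(\pi)$ would then preserve a point or a geodesic of $N$. It would lie in a compact subgroup or, up to index two, in a proper parabolic subgroup, contradicting Zariski density.

The pointwise stabilizer of $u(\wt X)$ is compact, hence algebraic, and it is normalized by $\bar\rho(\pi)$. So it is a compact normal subgroup of $G$. By (\ref{Eq: hypothesis}) it is finite. Hence it centralizes $\mf g$, and it is trivial by Schur's lemma.
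\end{proof}

The next proposition provides a Hausdorff leaf space. Its proof is independent of Hodge theory and is given in the Appendix.

\begin{proposition}\label{Prop: leaf space}
Let $T$ be a possibly disconnected Riemann surface, and let $\varphi\colon T\to N$ be a real analytic map which is an immersion on a dense open subset. Write $x\sim y$ if there are non-constant holomorphic germs $a\colon(\C,0)\to(T,x)$ and $b\colon(\C,0)\to(T,y)$ with $\varphi\circ a=\varphi\circ b$. Then $\sim$ is an equivalence relation, and $T/{\sim}$ is a Hausdorff Riemann surface for which the quotient map is open and holomorphic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Theorem: factorization}]
We first construct the leaf space. The image of $\theta\colon T_X\to\End E$ is a torsion-free sheaf of rank one. So $\ker\theta$ is a subbundle of corank one on the complement $X^\circ$ of an analytic subset of codimension at least $2$. It is integrable, since $\nabla\theta=0$ gives $\theta([v,w])=0$ for sections $v,w$ of $\ker\theta$. The preimage $\wt X^\circ\subset\wt X$ of $X^\circ$ is connected and simply connected, and $u$ is constant along the leaves of the induced foliation.

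Choose a countable $\pi$-invariant foliated atlas of $\wt X^\circ$, and let $T$ be the disjoint union of its local leaf spaces. The map $u$ induces a real analytic harmonic map $\varphi\colon T\to N$, which is an immersion on a dense open set by Lemma \ref{Lemma: nondegenerate}. Let $Y=T/{\sim}$ be as in Proposition \ref{Prop: leaf space}. Points related by a change of foliated chart are equivalent, so we get a holomorphic surjection $p_Y\colon\wt X^\circ\to Y$. In particular $Y$ is connected.

The group $\pi$ preserves $\sim$, so it acts on $Y$, and $u=u_Y\circ p_Y$ for an equivariant continuous map $u_Y\colon Y\to N$. In suitable local coordinates $\varphi(z)=u_Y(z^d)$. Thus $u_Y$ is harmonic with finite energy on a punctured neighborhood of any point, and so it is harmonic everywhere by the removable singularity theorem \cite[Theorem 3.6]{SU81}.

Let $A\subset\Aut(Y)$ be the image of $\pi$. By Lemma \ref{Lemma: nondegenerate}, $\bar\rho$ factors through $A$, so $A$ is not solvable. This excludes $Y=\C$ and $Y=\C^*$. Moreover $Y$ is not compact, because a harmonic map from a compact surface to $N$ is constant. So $Y$ is hyperbolic.

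Suppose first that $A$ is not discrete. The hyperbolic Riemann surfaces with non-discrete automorphism group are the disc, the punctured disc and the annuli, and only the disc has a non-solvable one. So $Y=\D$. A non-discrete, non-solvable subgroup of $\Aut(\D)\cong\PSL_2(\R)$ is dense. Given $g\in\Aut(\D)$, choose $\gamma_k\in\pi$ whose images converge to $g$. For $y\in Y$, the points $\bar\rho(\gamma_k)u_Y(y)=u_Y(\gamma_ky)$ converge, so a subsequence of $\bar\rho(\gamma_k)$ converges to some $\psi(g)\in G$ with
$$u_Y\circ g=\psi(g)\circ u_Y.$$
By Lemma \ref{Lemma: nondegenerate}, this equation determines $\psi(g)$. Hence $\psi$ is a homomorphism, and the same compactness argument shows that it is continuous. Its image contains $\bar\rho(\pi)$. Being connected and semisimple, this image has the same Lie algebra as its Zariski closure. So $\mf g\cong\mf{sl}_2(\R)$ and $N$ is a hyperbolic plane. The map $u_Y\colon\D\to N$ is equivariant for an isomorphism between the connected isometry groups, so it is conformal. Then $u$ is holomorphic on $\wt X^\circ$ for one of the two complex structures on $N$, and by continuity it is so on $\wt X$. This is case (1).

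Suppose now that $A$ is discrete, so that it acts properly discontinuously on $Y$. For general $s$, the set $X_s\setminus X^\circ$ has codimension at least $2$ in $X_s$. A general complete intersection curve $C\subset X_s$ therefore lies in $X^\circ$, and $\pi_1(C)\to\pi$ is surjective by the Lefschetz theorem. If the induced map $C\to Y/A$ were constant, then $\pi$ would fix a point of $Y$, and hence a point of $N$, which is impossible. So the image of $C$ is open and compact, and $Y/A$ is compact.

Let $\D\to Y$ be the universal cover, and let $\Gamma\subset\Aut(\D)$ consist of all lifts of elements of $A$. This is a cocompact Fuchsian group. Let $\bar\rho'$ be the composition $\Gamma\to A\to G$, and let $u'$ be the pullback of $u_Y$. Since $\wt X^\circ$ is simply connected, $p_Y$ lifts to a map $p\colon\wt X^\circ\to\D$, equivariant for a homomorphism $\nu\colon\pi\to\Gamma$. By Hartogs' theorem and the maximum principle, $p$ extends to a holomorphic map $\wt X\to\D$. This is case (2).
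\end{proof}

\section{Case study: rank two and hyperbolic monodromy}\label{section: case study}

We now prove Theorems \ref{Theorem: Kerz} and \ref{Theorem: rank two structure}. Call a Higgs bundle $(E,\theta)$ on $X$ \textit{harmonic} if it has a Hermitian metric, with Chern connection $\nabla$, for which $\nabla+\theta+\theta^*$ is flat. If $(E,\lambda\theta)$ is harmonic, then the resulting local system on $X$ restricts on each fiber to the one attached to $(E_s,\lambda\theta_s)$. So Question \ref{Question: Kerz} has an affirmative answer in that case. Adding a closed holomorphic scalar form to a Higgs field preserves harmonicity. We may therefore keep the normalization $\tr\theta=0$ of section \ref{section: factorization}.

The following two lemmas treat the two cases of Theorem \ref{Theorem: factorization}. The first is standard.

\begin{lemma}\label{Lemma: Hodge case}
Assume (\ref{Eq: hypothesis}). Suppose that $N$ is Hermitian and that $u$ is holomorphic. Then $\V$ underlies a polarized complex variation of Hodge structure on $X$, and $(E,\lambda\theta)$ is harmonic for all $\lambda\in\C^*$.
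\end{lemma}
\begin{proof}
For $y\in N$, let $Z_y\in\mf g$ be the central element of the isotropy algebra which induces the complex structure on $T_yN$. Every element of $G$ acts on $N$ holomorphically or antiholomorphically. Since $u$ is holomorphic, equivariant and non-constant, $\bar\rho(\pi)$ acts holomorphically. So $x\mapsto Z_{u(x)}$ descends to a skew-Hermitian section $Z$ of $\End E$. It is $\nabla$-parallel, as invariant sections on a symmetric space are parallel for the canonical connection. Holomorphicity of $u$ says that $[Z,\theta]=i\theta$, after changing the sign of $Z$ if necessary.

The eigenbundles of $Z$ thus make $(E,\theta)$ a system of Hodge bundles with $h$-orthogonal summands, which gives the variation of Hodge structure. For $t\in\C$, the holomorphic automorphism $\exp(tZ)$ identifies $(E,\theta)$ with $(E,e^{it}\theta)$.
\end{proof}

\begin{lemma}\label{Lemma: orbicurve case}
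In case (2) of Theorem \ref{Theorem: factorization}, $(E,\lambda\theta)$ is harmonic for all $\lambda\in\C^*$.
\end{lemma}
\begin{proof}
The map $u'$ is a harmonic metric of determinant $1$ on the trivial flat bundle $\C^r$ over $\D$. Let $(F,\vartheta)$ be the associated Higgs bundle. The group
$$\Gamma^\sharp:=\{(\gamma,M)\in\Gamma\times\GL_r(\C):[M]=\bar\rho'(\gamma),\ |\det M|=1\}$$
is an extension of $\Gamma$ by $\operatorname{U}(1)$, and it acts on $(F,\vartheta)$. The pullback of $(E,\theta)$ to $\wt X$ is $p^*(F,\vartheta)$, on which $\pi$ acts through $(\nu,\rho)\colon\pi\to\Gamma^\sharp$. So it suffices to find a $\Gamma^\sharp$-invariant harmonic metric for $(F,\lambda\vartheta)$.

Choose a torsion-free normal subgroup $\Gamma_1\subset\Gamma$ of finite index on which $\bar\rho'$ lifts to $\SL_r(\C)$. This is possible because the obstruction on a closed surface lies in $H^2(-,\mu_r)$ and dies on any cover of degree divisible by $r$. The lift is irreducible by (\ref{Eq: hypothesis}). So $(F,\vartheta)$ descends to a stable Higgs bundle of degree $0$ on the compact curve $\D/\Gamma_1$, and the same is then true of $(F,\lambda\vartheta)$. By \cite[Theorem 1]{Sim92} the latter has a harmonic metric $k_\lambda$, which is unique once we require $\det k_\lambda=1$.

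On $\D$, the metric $k_\lambda$ is the unique harmonic metric of determinant $1$ for $(F,\lambda\vartheta)$ which is invariant under the preimage of $\Gamma_1$ in $\Gamma^\sharp$. This preimage is normal, so $k_\lambda$ is $\Gamma^\sharp$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Kerz}, part (2)]
Let $\mf g=\mf k\oplus\mf p$ be the Cartan decomposition at $u(x)$. The complexifications $\mf k_\C$ and $\mf p_\C$ each inject into $\mf{sl}_r(\C)$, since $\mf k$ consists of skew-Hermitian matrices and $\mf p$ of Hermitian ones. So $\theta\wedge\theta=0$ says that $\theta(T_xX)$ is an abelian subspace of $\mf p_\C$. We recall from \cite{CT89} what these subspaces are.

For $\mf{so}(m,1)$ we have $\mf p_\C=\C^m$, and the bracket is $(v,w)\mapsto v\wedge w$. So abelian subspaces have dimension at most $1$.

For $\mf{su}(m,1)$ we have $\mf p_\C=\mf p^+\oplus\mf p^-=\C^m\oplus(\C^m)^*$. Two elements $(v,\xi)$ and $(v',\xi')$ commute if and only if $v\otimes\xi'=v'\otimes\xi$. If they are linearly independent, this forces $v=v'=0$ or $\xi=\xi'=0$. Hence, if $\theta$ has rank at least $2$ somewhere, then $u$ is holomorphic or antiholomorphic on an open set, and by analyticity on all of $\wt X$. Lemma \ref{Lemma: Hodge case} then applies, after reversing the complex structure of $N$ if necessary.

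In all remaining cases $\theta$ has rank at most $1$. We conclude by Theorem \ref{Theorem: factorization} and Lemmas \ref{Lemma: Hodge case} and \ref{Lemma: orbicurve case}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Kerz}, part (1), and of Theorem \ref{Theorem: rank two structure}]
Let $r=2$. Since $\V$ is irreducible, $\mf g$ acts semisimply on $\C^2$.

If $G$ is compact, then uniqueness of harmonic metrics shows that $u$ is constant. So $\theta=0$ and there is nothing to prove.

Suppose that $G$ is non-compact and $\mf g$ acts reducibly. Then $\mf g$ has exactly two eigenlines, and $G$ normalizes the corresponding torus. On an \'etale double cover of $X$, the local system is a sum of two non-isomorphic rank one local systems. They are $h$-orthogonal on every fiber by uniqueness of harmonic metrics, and hence everywhere. So $\theta$ and $\theta^*$ are diagonal and $\nabla$ is flat. It follows that $\nabla+\lambda\theta+\bar\lambda\theta^*$ is flat for every $\lambda$.

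Otherwise $\mf g$ is $\mf{sl}_2(\R)\cong\mf{so}(2,1)$ or $\mf{sl}_2(\C)\cong\mf{so}(3,1)$, and part (2) of Theorem \ref{Theorem: Kerz} applies. As we saw in its proof, $\theta$ has rank at most $1$. Together with Lemma \ref{Lemma: Hodge case}, the two cases of Theorem \ref{Theorem: factorization} give cases (2) and (3) of Theorem \ref{Theorem: rank two structure}, with orbicurve $[\D/\Gamma]$.
\end{proof}

\begin{remark}
Under (\ref{Eq: hypothesis}), our argument answers Question \ref{Question: Kerz} whenever the traceless Higgs field on the total space has rank at most $1$. In higher rank the fibers $X_s$ need not dominate the leaf space. We then have no compact quotient on which to solve for the rescaled metric, and the question remains open.
\end{remark}

\section{Appendix: Proof of Proposition \ref{Prop: leaf space}}

The relation $\sim$ is clearly reflexive and symmetric. It is transitive because two non-constant holomorphic germs $(\C,0)\to(T,y)$ become equal after composition with suitable non-constant germs $(\C,0)\to(\C,0)$. Let $R\subset T\times T$ be its graph. The main point is the following lemma. Its proof uses the polarization trick familiar from work of Diederich and Forn\ae ss \cite{DF78}.

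\begin{lemma}\label{Lemma: analytic relation}
The set $R$ is a closed complex analytic curve in $T\times T$, and both projections are non-constant on each of its branches.
\end{lemma}
\begin{proof}
The statement is local near a point $(x_0,y_0)$, and we may assume that $\varphi(x_0)=\varphi(y_0)$. Choose an analytic chart of $N$ at this point, and small coordinate discs $B_1\ni x_0$ and $B_2\ni y_0$. Then $\varphi(z)=\Phi_j(z,\bar z)$ on $B_j$, for a holomorphic map $\Phi_j\colon B_j\times\overline{B}_j\to\C^{\dim N}$. Here and below, a bar over a set denotes its complex conjugate. Consider the closed analytic set
$$W:=\{(x,y,x',y')\in B_1\times B_2\times\overline B_1\times\overline B_2:\Phi_1(x,x')=\Phi_2(y,y')\}.$$

Let $g\colon(B_1,x_1)\to(B_2,y_1)$ be a biholomorphic germ with $\varphi\circ g=\varphi$, where $\varphi$ is an immersion at $x_1$ and $y_1$. For $x,w$ near $x_1$ we have
\begin{equation}\label{Eq: polarization}
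\Phi_1(x,\bar w)=\Phi_2\big(g(x),\overline{g(w)}\big),
\end{equation}
since both sides are holomorphic in $(x,\bar w)$ and agree when $w=x$. So the graph of $g$ lies in
$$\{(x,y)\in B_1\times B_2:\Phi_1(x,\bar x_1)=\Phi_2(y,\bar y_1)\}.$$
This is a proper closed analytic subset, because $\partial\varphi/\partial z$ does not vanish at $x_1$. Let $Z_g$ be its irreducible component containing the graph of $g$. It is a closed curve in $B_1\times B_2$ on which both projections are non-constant.

By (\ref{Eq: polarization}), the set $W$ contains a non-empty open subset of the irreducible surface $Z_g\times\overline{Z}_g$, and hence all of it. Restricting to points $(x,y,\bar x,\bar y)$ shows that $\varphi(x)=\varphi(y)$ on $Z_g$, so $Z_g\subset R$.

Since $\Phi_2$ is an immersion at $(y_1,\bar y_1)$, the set $W$ has dimension at most $2$ at $(x_1,y_1,\bar x_1,\bar y_1)$. So $Z_g\times\overline Z_g$ is an irreducible component of $W$. The components of $W$ form a locally finite family, and therefore so do the distinct curves $Z_g$.

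Finally, let $(a,b)$ be a pair of germs exhibiting a point of $R\cap(B_1\times B_2)$. Near a general value of the parameter, $(a,b)$ parametrizes the graph of a germ $g$ as above. By the identity theorem, $(a(0),b(0))\in Z_g$. So $R\cap(B_1\times B_2)$ is the locally finite union of the curves $Z_g$.
\end{proof}

What remains is a one-dimensional case of Kaup's theorem on open analytic equivalence relations \cite{Kau69}, which can be checked directly.

\begin{proof}[Proof of Proposition \ref{Prop: leaf space}]
By Lemma \ref{Lemma: analytic relation} the projections $R\to T$ are open, so the quotient map $T\to T/{\sim}$ is open. Since $R$ is also closed, the quotient is Hausdorff.

Fix $x\in T$ and a coordinate centered at $x$. Near $(x,x)$, the reduced curve $R$ is defined by a Weierstrass polynomial
$$w^d+c_1(z)w^{d-1}+\dots+c_d(z).$$
For small $z\neq0$, its $d$ roots are distinct, and they are exactly the points equivalent to $z$ in a fixed small disc. Hence $c:=c_d$ takes the same value at any two equivalent points near $x$. The order of vanishing of $c$ at $0$ is the local intersection number of $R$ with $\{w=0\}$. As $R$ is symmetric, this equals its intersection number with $\{z=0\}$, which is $d$.

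So near $(x,x)$ the curve $R$ is contained in $\{c(z)=c(w)\}$, and both curves have degree $d$ over the $z$-axis. They are therefore equal, and $c$ descends to a chart on $T/{\sim}$. The transition maps between these charts are continuous, and they are holomorphic outside a discrete set. Hence they are holomorphic.
\end{proof}

\end{document}
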